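\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cpn}{\mathbf{C}P^{N}}
\newcommand{\gc}{G^{\mathbb{C}}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{The CM Polarisation and the Derivative of the Chow Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paul and Tian expressed the CM polarisation through the Chow polarisation and a line bundle coming from the singularities of the Chow hypersurface. We prove their theorem by differentiating the Chow form once. The proof uses no Riemann--Roch theorem, and it removes both of their hypotheses on the Picard group of the base.
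\end{abstract}

\section{Introduction}

The base of a family of projective manifolds carries two natural line bundles. One is the Chow polarisation of geometric invariant theory. The other is Tian's CM polarisation, on which the K-energy appears as the logarithm of a singular metric ([Tian94], [Tian97]). The central result of Paul and Tian's paper [PT04a] is that the two differ by a line bundle $L_\Delta$ built from the singular locus of the Chow hypersurface. Our aim is to give an elementary proof of that result.

The original proof compares cohomology classes. It applies Grothendieck--Riemann--Roch to the family, and again, in its version for singular varieties, to the family of Chow hypersurfaces. The second application is evaluated by base change from the universal hypersurface of the Grassmannian. Duality and two injectivity hypotheses then lead back from cohomology to line bundles. We know of no other proof in the literature. The closest work is that of Phong and Sturm [PS03], whose formula for the K-energy involves a seminorm made from the derivative of the Chow form and a current supported over the same singular locus. Later descriptions of the CM polarisation and the K-energy use Deligne pairings [PRS08] or discriminants ([Paul12], [Kap13]; see also [Reb26]), and do not involve $L_\Delta$.

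The paper is arranged as follows. Section 2 constructs the Chow form of a family and the divisor $\Delta$. The theorem is stated in Section 3 and proved in Section 4. Section 5 deduces the weight formula for the double Chow point. The analytic theorems of [PT04a] are separate results and are not treated here.

The proof takes place on the smooth incidence variety that resolves the Chow hypersurface. There the derivative of the Chow form is a section of a line bundle, and its divisor is $\Delta$. The theorem is the push-forward of this one relation. The idea is the classical one behind the double point formula for a hypersurface (see [Pie79] and [Ful98, \S9.3]), although we do not use that formula. The canonical bundle of the incidence variety and the push-forward along its fibres are computed as in [PT04a, \S4], and we include both computations. The derivative replaces the singular Riemann--Roch theorem, the universal hypersurface and the base change. Working with divisor classes instead of cohomology removes the duality argument and the hypothesis on $c_1$.

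\section{Chow Forms}

Varieties are complex and irreducible. Fix $1\le n<N$ and put $\gc=SL(N+1,\mathbb{C})$. Let $\Gr$ be the Grassmannian of $(N-n-1)$-planes $\Lambda\subset\cpn$, and write $l+1=(N-n)(n+1)$ for its dimension. Let $Q$ be its quotient bundle, of rank $n+1$. Put $L_Q=\det Q$ and $L=\cO_{\cpn}(1)$. Pull-backs are omitted from the notation.

\medskip\noindent\textbf{The family.}
As in [PT04a], $\cH$ is a smooth projective $\gc$-variety and $\fX\subset\cH\times\cpn$ is a smooth invariant closed subvariety. The general fibre $X_z$ of $\pi:\fX\to\cH$ is a variety of dimension $n$ and degree $d$. We put $b=\dim\cH$ and $\cK=K_\fX\otimes K_\cH^{-1}$.

Special fibres may have larger dimension. Let $\cH_0$ be the open set where $\dim X_z=n$. The preimage of its complement has dimension at most $b+n-1$ and fibres of dimension at least $n+1$. So the complement has codimension at least two, and $\Pic\cH=\Pic\cH_0$.

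The incidence variety
\[
Y=\{(z,x,\Lambda)\in\fX\times\Gr:\ x\in\Lambda\}
\]
is a Grassmann bundle over $\fX$, hence smooth of dimension $b+l$. Its projections form a square, whose diagonal we call $\tau:Y\to\cH$:
\[
\begin{CD}
Y@>p>>\cH\times\Gr\\
@V\rho VV @VVV\\
\fX@>\pi>>\cH.
\end{CD}
\]

\begin{lemma}\label{count}
\emph{(a)} If $z\in\cH_0$ and $x\in X_z$, a general $\Lambda$ through $x$ meets $X_z$ only at $x$. In particular $p$ is birational onto a prime divisor $Z\subset\cH\times\Gr$.

\emph{(b)} Over $\cH_0$, the map $p$ is an immersion outside a closed set of codimension at least two.
\end{lemma}

\begin{proof}
Among the planes $\Lambda$ through $x$, those containing a given line through $x$ have codimension $n+1$, if there are any. So those containing some member of a $j$-dimensional family of such lines have codimension at least $n+1-j$. For (a), take the lines joining $x$ to the other points of $X_z$, so that $j\le n$.

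For (b), let $T=\ker d\pi\subset T_x\cpn$. Then $\ker dp=T\cap T_x\Lambda$, and we apply the count with $j=\dim T-1$. At a general point of $\fX$ we have $\dim T=n$, so the bad planes have codimension at least two. Hence a divisor along which $p$ is not an immersion must be $\rho^{-1}(W)$ for a prime divisor $W\subset\fX$. If $W$ meets $\pi^{-1}(\cH_0)$, then $\dim\pi(W)\ge b-1$. By generic smoothness, $d\pi$ has rank at least $b-1$ at a general point of $W$. There $\dim T\le n+1$, so a general $\Lambda$ is not bad. Thus there is no such divisor.
\end{proof}

Let $R$ be an equation of $Z$. For general $z$, its restriction $R_z$ to $\{z\}\times\Gr$ is the Chow form of $X_z$, which has degree $d$. Therefore
\begin{equation}\label{C}
\cO(Z)=C\otimes L_Q^{d}\quad\text{for some }C\in\Pic\cH.
\end{equation}
For $z\in\cH_0$ a general plane misses $X_z$, so $R_z\ne0$. Thus $z\mapsto[R_z]$ is the Hilbert--Chow morphism $\iota_{HC}:\cH_0\to\mathbb{P}H^0(\Gr,L_Q^d)$, and $C=\iota_{HC}^*\cO(1)$ is the Chow polarisation. When $\cH_0\neq\cH$, the symbol $\iota_{HC}^*\cO(1)$ means this unique extension to $\cH$.

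\medskip\noindent\textbf{The singular divisor.}
Let $\Sing Z$ be the subscheme $R=dR=0$. Over $\cH_0$, let $\Delta$ be the divisorial part of the scheme $p^{-1}(\Sing Z)$, and extend it to $Y$ by closure. By Lemma \ref{count}(b), no component of $\Delta$ is contracted by $p$. So, over $\cH_0$, the support of $\Delta$ is the proper transform of the codimension one part $\cD$ of the singular locus of $Z$.

In [PT04a], $\Delta$ is this proper transform, and a general plane of $\cD$ is taken to meet the fibre in two points. The next proposition shows that the definitions agree. It plays no other part in the proof of the theorem.

\begin{proposition}\label{reduced}
Suppose the general fibre is not a hypersurface of degree at least three in a proper linear subspace of $\cpn$. Then $\Delta$ is reduced, and $\#(X_z\cap\Lambda)=2$ at a general point of each component. In particular $p_*\Delta=2\cD$.
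\end{proposition}

\begin{proof}
We use the classical trisecant lemma: if a general chord of a projective variety contains a third point of it, then the variety is linear or is a hypersurface of degree at least three in its span. (See [ACGH85, III.1] for curves; the general case follows by taking linear sections.)

Let $y=(z,x,\Lambda)$ be a general point of a component $\Gamma$ of $\Delta$. The proper map $p$ is an immersion at $y$, and $Z$ is singular at $p(y)$. So $X_z\cap\Lambda$ has a second point $x'$, and $N\ge n+2$. By Lemma \ref{count}(a), $\Gamma$ is not a union of fibres of $\rho$. Hence it dominates $\fX$, and $X=X_z$ is a general fibre.

The triples $(x,x',\Lambda)$ with $x\ne x'$ in $X\cap\Lambda$ form an irreducible variety of dimension $l-1=\dim\Gamma_z$. Our triple is therefore a general one, and by symmetry $p$ is also an immersion at $(z,x',\Lambda)$. The chord $xx'$ does not lie in $X$, since $p$ is an immersion at $y$. By the trisecant lemma it contains no third point of $X$. Among the planes through the chord, those through a given further point have codimension $n+1$. Hence $X\cap\Lambda=\{x,x'\}$.

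Near $p(y)$ we thus have $R=ff'$, where $f=0$ and $f'=0$ are the two smooth sheets. View $\phi\in T_\Lambda\Gr$ as a linear map from the cone over $\Lambda$ to $Q_\Lambda$. It is tangent to the first sheet exactly when $\phi(x)$ lies in the hyperplane of $Q_\Lambda$ given by $T_xX$. For the second sheet the condition is the analogous one on $\phi(x')$. These two values can be prescribed independently, so the sheets are transverse. On the first sheet $dR=f'\,df$, which therefore vanishes to order one.
\end{proof}

\section{Statement of Results}

Let $\mu=n\,c_1(X)c_1(L)^{n-1}/d$ be the average scalar curvature of a smooth fibre $X$, and set
\[
D=\deg\Gr,\qquad \nu_1=(n+1)(2d-n-2)+\mu,\qquad \nu_2=\frac{n+1}{D}.
\]
The CM polarisation and the line bundle $L_\Delta$ are defined by\footnote{The normalisation of $L_{CM}$ is the one used in the proof in [PT04a, \S4] and written out in [PT04b, \S1]. The display in [PT04a, \S2] omits the factor $2^{n+1}$ and has $n\mu$ for $\mu$.}
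\begin{align*}
L_{CM}^{-2^{n+1}}&=\det R\pi_*\big[(n+1)(\cK^{-1}-\cK)(L-L^{-1})^n-\mu(L-L^{-1})^{n+1}\big],\\
L_\Delta&=\det R\tau_*\big[(\cO(\Delta)-1)(L_Q-1)^l\big].
\end{align*}

\begin{theorem}[{[PT04a, Theorem 3.1]}]\label{main}
There is a $\gc$-equivariant isomorphism
\[
L_{CM}^{-1}\cong\iota_{HC}^*\cO(-\nu_1)\otimes L_\Delta^{\nu_2}
\]
of $\mathbb{Q}$-line bundles on $\cH$. More precisely, the $(2^{n+1}dD)$-th powers of the two sides are equivariantly isomorphic line bundles.
\end{theorem}

Paul and Tian assume that $\Pic^{\gc}\cH\to\Pic\cH$ and $c_1:\Pic\cH\to H^2(\cH,\mathbb{Z})$ are injective. We assume neither.

Let $\lambda$ be a one-parameter subgroup of $\gc$ and $M$ a linearised line bundle. Write $w_\lambda(M,z)$ for the weight of $\lambda$ on the fibre of $M$ at $z_0=\lim_{t\to0}\lambda(t)z$. The Chow weight is $w_\lambda(\mathrm{Chow}(z))=w_\lambda(C^{-1},z)$. Taking weights in the theorem gives the following.

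\begin{corollary}[{[PT04a, Theorem 3.2]}]\label{weights}
For all $\lambda$ and $z$,
\[
w_\lambda(L_{CM}^{-1},z)=\nu_1w_\lambda(\mathrm{Chow}(z))+\nu_2w_\lambda(L_\Delta,z).
\]
\end{corollary}

\begin{remark}
In the case left out of Proposition \ref{reduced}, the same argument finds $d$ pairwise transverse sheets, so $\Delta$ has multiplicity $d-1$. The theorem covers this case, and the multiplicity cannot be dropped. For example, take the family of all plane cubics in $\mathbf{C}P^3$. A plane contains a member of a general pencil of lines exactly when it passes through the vertex. So $\Delta$ pushes forward, against the pencil, to a non-zero effective divisor on $\cH$. By the lemma below $L_\Delta$ is then not torsion, and the identity would be false for the reduced divisor.
\end{remark}

The only general fact about determinants that we need converts the definitions above into divisor classes. It is standard (compare [Ful98, Example 15.1.5]), and we recall the proof. We identify $\Pic\cH$ with the group of divisor classes.

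\begin{lemma}\label{det}
Let $g:W\to\cH$ be a morphism from a smooth projective variety of dimension $b+r$, and let $M_0,\dots,M_r$ be line bundles on $W$. Then, in $\Pic\cH$,
\[
\det Rg_*\big[(M_0-1)\cdots(M_r-1)\big]=g_*\big(c_1(M_0)\cdots c_1(M_r)\big).
\]
\end{lemma}

\begin{proof}
In the Grothendieck group of coherent sheaves on $W$, let $F_k$ be generated by the sheaves with support of dimension at most $k$. Modulo $F_{k-1}$, such a sheaf equals $\sum m_T[\cO_T]$, where $\sum m_TT$ is its $k$-cycle. Given a line bundle $M$ and a $k$-dimensional subvariety $T$, write $M|_T=\cO_T(A-B)$ with $A,B$ effective Cartier divisors. Then
\[
(M-1)[\cO_T]=[\cO_A(A)]-[\cO_B(A)].
\]
So multiplication by $M-1$ sends $F_k$ into $F_{k-1}$ and acts on cycles as $c_1(M)$. Modulo $F_{b-2}$, our product is therefore $\sum m_T[\cO_T]$ for a $(b-1)$-cycle representing $c_1(M_0)\cdots c_1(M_r)$. The determinant of a torsion sheaf on $\cH$ is the line bundle of its codimension one cycle. Hence $\det Rg_*$ is trivial on $F_{b-2}$, and sends each of these $[\cO_T]$ to $\cO(g_*T)$.
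\end{proof}

\section{Proof of Theorem \ref{main}}

We work in Chow groups with integer coefficients, and put
\[
\xi=c_1(L),\qquad h=c_1(L_Q),\qquad c=c_1(C),\qquad \kappa=\pi_*\big(c_1(\cK)\xi^n\big).
\]
Reducing $x$ modulo $\Lambda$ gives a section of $L\otimes Q$ on $\fX\times\Gr$. It vanishes transversally, and its zero locus is $Y$.

\begin{proposition}\label{key}
Over $\cH_0$ there is an isomorphism of line bundles on $Y$
\[
\cO(\Delta)\cong C\otimes L_Q^{d-1}\otimes\cK^{-1}\otimes L^{-(n+1)}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{count}(b) we may restrict to the open set where $p$ is an immersion. There $p$ has a normal line bundle $\mathcal{N}$. Adjunction for $Y\subset\fX\times\Gr$ gives
\[
\mathcal{N}=K_Y\otimes K_{\cH\times\Gr}^{-1}=\cK\otimes\det(L\otimes Q)=\cK\otimes L^{n+1}\otimes L_Q .
\]
Since $R\circ p=0$, the derivative $dR$ is well defined along $p$ and annihilates $TY$. By \eqref{C} it is thus a section of $\mathcal{N}^{-1}\otimes C\otimes L_Q^d$. This section is not identically zero, because $Z$ is reduced. Its zero scheme is cut out by the partial derivatives of $R$, so it is $p^{-1}(\Sing Z)$, that is, $\Delta$.
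\end{proof}

It remains to push this relation down to $\cH$. On $\fX\times\Gr$ we have
\begin{equation}\label{Y}
[Y]=c_{n+1}(L\otimes Q)=\xi^{n+1}+\xi^nh+\xi^{n-1}c_2(Q)+\cdots.
\end{equation}
Push \eqref{Y} forward to $\cH\times\Gr$. Only the first two terms survive, and we get $[Z]=\pi_*\xi^{n+1}+d\cdot h$. Comparison with \eqref{C} gives the familiar formula
\[
c=\pi_*\xi^{n+1}.
\]
Next multiply \eqref{Y} by $h^l$ or $h^{l+1}$, and push forward to $\fX$. As $\dim\Gr=l+1$, one term survives in each case:
\[
\rho_*h^l=D\xi^n,\qquad \rho_*h^{l+1}=D\xi^{n+1}.
\]
Now Lemma \ref{det}, Proposition \ref{key} and the projection formula give, in $\Pic\cH_0=\Pic\cH$,
\begin{align}
L_\Delta=\tau_*(\Delta\cdot h^l)
&=\tau_*\Big(\big(c+(d-1)h-c_1(\cK)-(n+1)\xi\big)h^l\Big)\notag\\
&=D\big(d\cdot c+(d-1)c-\kappa-(n+1)c\big)\notag\\
&=D\big((2d-n-2)c-\kappa\big).\label{LD}
\end{align}
Components of $\Delta$ over $\cH\setminus\cH_0$, had we kept them, would contribute nothing here.

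On the other hand $M-M^{-1}=(M-1)-(M^{-1}-1)$ for any line bundle $M$, so Lemma \ref{det} also gives
\begin{equation}\label{CM}
L_{CM}^{-1}=-(n+1)\kappa-\mu c .
\end{equation}
This holds in $\Pic\cH$ after multiplication by $2^{n+1}d$. Eliminating $\kappa$ between \eqref{LD} and \eqref{CM}, we find
\[
L_{CM}^{-1}=\frac{n+1}{D}\,L_\Delta-\big((n+1)(2d-n-2)+\mu\big)c=\nu_2L_\Delta-\nu_1c,
\]
which holds in $\Pic\cH$ after multiplication by $2^{n+1}dD$.

Finally, $Z$ and $\Delta$ are invariant, so all these bundles are linearised. An isomorphism between two linearised line bundles on the projective variety $\cH$ is unique up to a scalar. So $\gc$ acts on it through a character, and $\gc$ has no non-trivial characters (compare [PT04b, \S2]). The isomorphism is therefore equivariant. \qed

\section{Weights and the Double Chow Point}

We close by making the last term of Corollary \ref{weights} explicit, under the hypothesis of Proposition \ref{reduced}. The construction is that of [PT04a, \S2], carried out in the family.

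Let $\mathbf{Fl}$ be the flag variety of lines $P\subset\Gr$. Pull $\cD$ back to the universal line, and push it forward to $\cH\times\mathbf{Fl}$. The result is an invariant effective divisor. Its equation $f$ is a section of $M\otimes A$, with $M\in\Pic\cH$ and $A\in\Pic\mathbf{Fl}$. For general $z$, the restriction $f_z\in H^0(\mathbf{Fl},A)$ is the Chow form of the cycle $\cD_z$, and $([R_z],[f_z])$ is the double Chow point of $X_z$. For a non-zero vector $v$ in a $\gc$-module, let $w_\lambda(v)$ be the weight of $\lambda$ on the line $\lim_{t\to0}[\lambda(t)v]$.

\begin{corollary}
Suppose that $z_0=\lim_{t\to0}\lambda(t)z$ lies in $\cH_0$ and that its cycle has no multiple components. Then $w_\lambda(L_\Delta,z)=-2D\,w_\lambda(f_z)$, and
\[
w_\lambda(L_{CM}^{-1},z)=\nu_1w_\lambda(R_z)-2(n+1)\,w_\lambda(f_z).
\]
\end{corollary}

\begin{proof}
Restricting $f$ to $\cH\times\{P\}$ shows that $M$ is the push-forward to $\cH$ of $\cD\cdot[\cH\times P]$. We have $h^l=D[P]$ on $\Gr$, and $p_*\Delta=2\cD$. Hence $L_\Delta\cong M^{2D}$, equivariantly as before.

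The hypersurface $R_{z_0}=0$ is reduced, so a general line misses its singular locus, which contains the fibre of $\cD$ over $z_0$. Thus $f_{z_0}\ne0$. On an invariant neighbourhood of $z_0$, the section $f$ then embeds $M^{-1}$ equivariantly in the trivial bundle with fibre $H^0(\mathbf{Fl},A)$. So $w_\lambda(M^{-1},z)=w_\lambda(f_z)$. In the same way $w_\lambda(C^{-1},z)=w_\lambda(R_z)$. Now apply Corollary \ref{weights}.
\end{proof}

Proposition 3.1 and Corollary 3.1 of [PT04a] state these formulas without the factor $2$. The statements agree when the Chow form there is taken to be that of $p_*\Delta=2\cD$, namely $f_z^2$.

\end{document}
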